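\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\gw}{\omega}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bz}{\bar{z}}
\newcommand{\bw}{\bar{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A gradient estimate for pluriclosed flow on split surfaces]{A gradient estimate for pluriclosed flow on generalized K\"ahler surfaces with split tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

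\begin{abstract}
We give a short proof of Streets' long time existence theorem for pluriclosed flow on generalized K\"ahler surfaces with $[J_+,J_-]=0$. The main point is a gradient estimate for the time derivative of the potential. This estimate reduces the upper bound for the metric to a direct maximum principle, and higher regularity to linear Schauder theory. No torsion potential and no estimate of Evans-Krylov or Calabi type is needed. The method also identifies the maximal existence time on Hopf surfaces.
\end{abstract}


\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold, and let $g$ be a metric which is Hermitian for two complex structures $J_\pm$, with K\"ahler forms $\gw_{J_\pm}$. Following \cite{GHR,Gualtieri}, one calls $(g,J_\pm)$ generalized K\"ahler if
\begin{align*}
d^c_{J_+}\gw_{J_+}+d^c_{J_-}\gw_{J_-}=0,\qquad dd^c_{J_+}\gw_{J_+}=0.
\end{align*}
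Such a metric is an admissible initial condition for the pluriclosed flow of Streets and Tian \cite{ST1} on $(M,J_+)$. When $J_+$ and $J_-$ commute, the holomorphic tangent bundle splits as $T_+\oplus T_-$, and Streets \cite{Split} proved the following two theorems.

\begin{thm}[\cite{Split}]\label{mainthm1}
Let $(M^{2n},g_0,J_\pm)$ be generalized K\"ahler with $[J_+,J_-]=0$. The pluriclosed flow on $(M,J_+)$ starting at $g_0$ stays generalized K\"ahler for the fixed pair $J_\pm$, and it reduces to the scalar parabolic equation \eqref{scalarflow} for a potential $f$.
\end{thm}

\begin{thm}[\cite{Split}]\label{mainthm2}
Assume in addition that $n=2$, that $T_\pm$ are line bundles, and that $(M,J_+)$ is
\begin{enumerate}
\item ruled over a curve of positive genus, or
\item bi-elliptic (that is, finitely covered by a torus), or
\item elliptic of Kodaira dimension $1$, or
\item of general type and uniformized by $\mathbb H\times\mathbb H$, or
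\item an Inoue surface $S_M$.
\end{enumerate}
Then the maximal existence time of the flow is the cohomological time $\tau^*$ of \eqref{taustar}. In cases (2)--(5) the flow exists on $[0,\infty)$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{mainthm2}. Bounds for $f$ and $\dot f$, and a lower bound for the metric, come easily from the maximum principle. The two difficult steps are the upper bound for the metric, which is obstructed by the torsion, and higher regularity, which is obstructed by the nonconvexity of \eqref{scalarflow}. In \cite{Split} the first is handled through the evolution of the torsion potential $\del_+\del_-f$, and the second by a blowup argument and a Liouville theorem. The blowup can now be replaced by the Evans-Krylov estimates of Streets-Warren \cite{SWarren} and Streets \cite{BI}, or by Calabi estimates for the generalized metric \cite{JS,GJS}. See \cite[\S 9.8.4]{GFS} for a textbook account and \cite{Jordan} for a related family of flows. One can also deduce Theorem \ref{mainthm2} from much more general recent results, due to Streets \cite{Kahler} on K\"ahler backgrounds and to Streets-Wang \cite{SWang} on Oeljeklaus-Toma manifolds. As far as we know, each of these routes uses both a torsion potential and a nonlinear regularity theorem.

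We replace both ingredients by one scalar estimate, a bound for $|\del\dot f|_g$ which needs no upper bound for $g$ (Proposition \ref{gradest}). On a surface the metric has two coefficients $a$ and $b$, and $\dot f=\log(a/b)$ up to background terms. At a maximum of $a$ the gradient of $a$ vanishes, so the gradient of $\dot f$ controls that of $b$, and hence the torsion. This gives the upper bound. Moreover, at each fixed time the relation $a=e^{\dot f}b$ is a \emph{linear} elliptic equation for $f$, whose coefficients are now Lipschitz. This gives higher regularity.

\begin{rmk}
The material of \S\ref{reduction}, Lemmas \ref{logev}, \ref{fdot} and \ref{lower}, and the appeal to the classification of surfaces come from \cite{Split}. So does Lemma \ref{bochner} for solutions of the heat equation, which is applied there to blowup limits. We prove all of these statements below, and no result of \cite{Split} is assumed. The test function in Proposition \ref{gradest} follows the gradient estimates for the Ricci potential along K\"ahler-Ricci flow \cite{SesumTian,SongTian}. A gradient estimate is used to bound the torsion of nondegenerate generalized K\"ahler structures in \cite{ND,AS}. Exchanging derivatives of $b$ for derivatives of $a$ is a feature of the elliptic estimates of Fang-Jordan \cite{FJ}, and Jordan \cite{Jordan} points to the gradient of $\dot f$ as the extra term in the parabolic case. What we add is the observation that this term can be estimated first, and that it then settles both difficult steps.
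\end{rmk}

We fix conventions in \S\ref{background} and prove Theorem \ref{mainthm1} in \S\ref{reduction}. The two evolution formulas we need are derived in \S\ref{evolution}. The estimates occupy \S\ref{estimates} and \S\ref{regularity}. In \S\ref{mainsec} we prove Theorem \ref{mainthm2}, and then add a short argument for Hopf surfaces, which were left open in \cite{Split}.

\section{Background}\label{background}

\subsection{Pluriclosed flow}

Complex notation always refers to $J_+$. Write $\gw=\ii g_{j\bar k}\,dz^j\wedge d\bz^k$, and let $\eta_j=g^{\bar qp}(g_{p\bar q,j}-g_{j\bar q,p})$ be the trace of the Chern torsion, so that $\delb^*\gw=\ii\,\eta$. Pluriclosed flow is the equation
\begin{align*}
\del_t\gw=-P(\gw):=\del\del^*\gw+\delb\delb^*\gw+\ii\del\delb\log\det g
\end{align*}
for metrics with $\del\delb\gw=0$. Other conventions differ by a constant rescaling of time. In coordinates it reads
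\begin{align}\label{PCF}
\del_t g_{j\bar k}=(\log\det g)_{,j\bar k}-\eta_{j,\bar k}-\overline{\eta_{k,\bar j}}.
\end{align}
By \cite{ST1}, each pluriclosed metric on $M$ is the initial value of a unique smooth solution on a maximal interval $[0,T)$, with $0<T\leq\infty$.

\subsection{Commuting complex structures and adapted coordinates}

Let $(g_0,J_\pm)$ be generalized K\"ahler with $[J_+,J_-]=0$. By \cite[Theorem 4]{AG}, the distributions $T_\pm=\ker(J_+\pm J_-)$ are complementary holomorphic foliations. Thus $M$ is covered by holomorphic charts $(z,w)\in\mathbb C^m\times\mathbb C^{n-m}$ in which $T_+$ is spanned by the $z$-directions and $T_-$ by the $w$-directions. Transition maps have the form $(z'(z),w'(w))$. We use only these charts, and we split $\del=\del_++\del_-$ and $d^c_{J_\pm}=\pm\delta^c_++\delta^c_-$ accordingly.

A $J_+$-Hermitian metric $g$ is also $J_-$-Hermitian exactly when it is block diagonal, $g=g_+\oplus g_-$. In that case $\gw=\gw_{J_+}=\gw^++\gw^-$ and $\gw_{J_-}=-\gw^++\gw^-$, whence
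\begin{align*}
d^c_{J_+}\gw_{J_+}+d^c_{J_-}\gw_{J_-}=2\delta^c_+\gw^++2\delta^c_-\gw^-.
\end{align*}
So a positive $(1,1)$-form $\gw$ defines a generalized K\"ahler metric for $J_\pm$ if and only if it satisfies the linear conditions
\begin{align}\label{GK}
\gw=\gw^++\gw^-,\qquad \del_+\gw^+=\del_-\gw^-=0,\qquad \del\delb\gw=0.
\end{align}
For any local real function $u$ the form
\begin{align*}
Du:=\ii(\del_+\delb_+-\del_-\delb_-)u
\end{align*}
satisfies \eqref{GK}. The last condition holds because $\del_+\delb_+$ and $\del_-\delb_-$ commute.

\section{Reduction to a scalar potential}\label{reduction}

\subsection{The scalar equation}

Given Hermitian metrics $h_\pm$ on $T_\pm$, let $h=h_+\oplus h_-$ and set
\begin{align*}
\rho(h_\pm)=-\ii\del\delb\log\det h_\pm,\qquad P_h=-D\log\frac{\det h_+}{\det h_-}.
\end{align*}
The form $P_h$ is globally defined, since $D$ annihilates pluriharmonic functions, and it satisfies \eqref{GK}.

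\begin{lemma}\label{curvid}
If $g$ is generalized K\"ahler for $J_\pm$, then $P(\gw)=P_g$.
\begin{proof}
Let $\ga=\log\det g_+$ and $\gb=\log\det g_-$. If $j$ is a $z$-index, the block $g_+$ contributes nothing to $\eta_j$, because $\del_+\gw^+=0$, and the block $g_-$ contributes $\gb_{,j}$. By symmetry $\eta=\del_+\gb+\del_-\ga$. The right side of \eqref{PCF} is therefore $(\ga+\gb-2\gb)_{,j\bar k}$ for two $z$-indices, $(\ga+\gb-2\ga)_{,j\bar k}$ for two $w$-indices, and $(\ga+\gb-\gb-\ga)_{,j\bar k}=0$ for mixed indices. These are the components of $D(\ga-\gb)$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Fix $h$ and consider the equation
\begin{align}\label{scalarflow}
\dot f=\log\frac{\det g_+}{\det h_+}-\log\frac{\det g_-}{\det h_-},\qquad \gw=\gw_0-tP_h+Df,\qquad f(0)=0.
\end{align}
The linearization of the right side in $f$ is the Chern Laplacian of $g$. Hence the equation is strictly parabolic and has a solution for a short time. The resulting metrics satisfy \eqref{GK}, and $\del_t\gw=-P_h+D\dot f=-P_g=-P(\gw)$. By uniqueness they are the pluriclosed flow of $g_0$. This argument can be restarted at any time at which the closed conditions \eqref{GK} hold, so they hold on all of $[0,T)$. Finally, define $f$ on $[0,T)$ by integrating the first equation of \eqref{scalarflow} along the flow. Lemma \ref{curvid} gives $\del_t\gw=-P_h+D\dot f$, which integrates to the second.
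\end{proof}

\subsection{The positive cone}

The time at which the class of $\gw_0-tP_h$ modulo the image of $D$ leaves the positive cone is
\begin{align}\label{taustar}
\tau^*=\sup\{t>0\mid \gw_0-tP_h+Du>0\text{ for some }u\in C^\infty(M)\}.
\end{align}
Changing $h$ changes $P_h$ by an element of the image of $D$, so $\tau^*$ is independent of $h$. By \eqref{scalarflow} we have $T\leq\tau^*$. Replacing $J_-$ by $-J_-$ interchanges $T_+$ and $T_-$, and affects neither $T$ nor $\tau^*$.

\section{Evolution equations}\label{evolution}

From now on $n=2$ and $T_\pm$ are line bundles. In a chart we write
\begin{align*}
\gw=\ii\,(a\,dz\wedge d\bz+b\,dw\wedge d\bw),\qquad \ga=\log a,\qquad \gb=\log b,
\end{align*}
and subscripts $z,\bz,w,\bw$ denote partial derivatives. The flow and the pluriclosed condition become
\begin{align}\label{abflow}
\dot a=(\ga-\gb)_{z\bz},\qquad \dot b=(\gb-\ga)_{w\bw},\qquad a_{w\bw}+b_{z\bz}=0.
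\end{align}
This system is symmetric under $(z,a)\leftrightarrow(w,b)$. The heat operator and the gradient norm of $g$ are
\begin{align*}
Lu=\dot u-\frac{u_{z\bz}}{a}-\frac{u_{w\bw}}{b},\qquad \brs{\del u}^2=\frac{\brs{u_z}^2}{a}+\frac{\brs{u_w}^2}{b}.
\end{align*}

\begin{lemma}\label{logev}
Along the flow,
\begin{align*}
L\ga=L\gb=\theta,\qquad\text{where}\quad \theta:=\frac{\brs{\gb_z}^2}{a}+\frac{\brs{\ga_w}^2}{b}\geq0.
\end{align*}
\begin{proof}
The first two equations of \eqref{abflow} give $L\ga=L\gb=-\gb_{z\bz}/a-\ga_{w\bw}/b$. The third, divided by $ab$, says that $(\ga_{w\bw}+\brs{\ga_w}^2)/b+(\gb_{z\bz}+\brs{\gb_z}^2)/a=0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{bochner}
Along the flow, every smooth real function $u$ of space and time satisfies
\begin{align*}
L\brs{\del u}^2\leq 2\brs{\del u}\brs{\del Lu}.
\end{align*}
\begin{proof}
Fix a point and a time. After quadratic changes of $z$ and of $w$ we may assume that $a=b=1$ and $\ga_z=\gb_w=0$ there. Differentiating $Lu$, and using Lemma \ref{logev}, we find at this point
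\begin{align*}
L(u_z)=(Lu)_z-\gb_zu_{w\bw},\qquad L(a^{-1})=-\theta-\brs{\del\ga}^2=-\brs{\gb_z}^2-2\brs{\ga_w}^2.
\end{align*}
We apply the product rule and then complete three squares:
\begin{align*}
L\frac{\brs{u_z}^2}{a}
=&\ 2\re\big(u_{\bz}(Lu)_z-u_{\bz}\gb_zu_{w\bw}\big)-\brs{u_{zz}}^2-u_{z\bz}^2-\brs{u_{zw}}^2-\brs{u_{z\bw}}^2\\
&\ -\big(\brs{\gb_z}^2+2\brs{\ga_w}^2\big)\brs{u_z}^2+2\re\big(\ga_w(u_{z\bw}u_{\bz}+u_zu_{\bz\bw})\big)\\
=&\ 2\re\big(u_{\bz}(Lu)_z\big)+u_{w\bw}^2-u_{z\bz}^2-\brs{u_{zz}}^2\\
&\ -\brs{u_{zw}-\ga_wu_z}^2-\brs{u_{z\bw}-\ga_{\bw}u_z}^2-\brs{u_{w\bw}+\gb_zu_{\bz}}^2\\
\leq&\ 2\re\big(u_{\bz}(Lu)_z\big)+u_{w\bw}^2-u_{z\bz}^2.
\end{align*}
When we add the symmetric inequality for $\brs{u_w}^2/b$, the last two terms cancel. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}
\end{lemma}

\section{A priori estimates}\label{estimates}

\subsection{Setup}\label{setup}

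In this section and the next we assume that $T<\tau^*$, so in particular $T$ is finite. Choose $\tau>T$ and $u$ with $\gw_0-\tau P_h+Du>0$. Replacing $h_+$ by $e^{u/\tau}h_+$, we may assume that $u=0$. Then $\gw_0-tP_h$ is positive for $0\leq t\leq\tau$, and we denote its coefficients by $\til a(t),\til b(t)$. Define the global functions
\begin{align*}
A=\log\frac{a}{h_+},\qquad B=\log\frac{b}{h_-},\qquad v=\dot f.
\end{align*}
Equation \eqref{scalarflow} says that
\begin{align}\label{scalar2}
v=A-B,\qquad a=\til a+f_{z\bz},\qquad b=\til b-f_{w\bw}.
\end{align}
From \eqref{scalar2}, its time derivative, and Lemma \ref{logev} respectively, we obtain
\begin{align}\label{basic}
Lf=v+\frac{\til a}{a}-\frac{\til b}{b},\qquad
Lv=\frac{\del_t\til a}{a}-\frac{\del_t\til b}{b},\qquad
LA=\theta-\tr_g\rho(h_+).
\end{align}
We fix a finite cover of $M$ by relatively compact subsets of charts. All estimates hold on $M\times[0,T)$. Constants $C$ may depend on $T$, $\tau$, $g_0$ and the background data, but not on $t$.

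\subsection{Estimates for the potential and metric lower bound}

\begin{lemma}\label{fdot}
One has $\brs f+\brs v\leq C$.
\begin{proof}
At a spatial maximum of $f$ we have $a\leq\til a$ and $b\geq\til b$, so $\dot f\leq C$. Likewise $\dot f\geq-C$ at a spatial minimum. Hence $\brs f\leq C$.

Let $\Phi=(\tau-t)v+f$. Since $\til a$ and $\til b$ are affine in $t$, \eqref{basic} gives
\begin{align*}
L\Phi=\frac{\til a(\tau)}{a}-\frac{\til b(\tau)}{b}.
\end{align*}
Let $T'<T$, and suppose the maximum of $\Phi$ on $M\times[0,T']$ occurs at a positive time. At that point $L\Phi\geq0$, so $a/b\leq\til a(\tau)/\til b(\tau)$. Thus $v\leq C$ and $\Phi\leq C$ there. At a minimum the inequalities are reversed. So $\brs\Phi\leq C$ everywhere, and the bound for $v$ follows because $\tau-t\geq\tau-T>0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lower}
If $T_+$ has a Hermitian metric $k$ with $\rho(k)\leq0$, then $g\geq C^{-1}h$.
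\begin{proof}
By Lemma \ref{logev}, $L\log(a/k)=\theta-\tr_g\rho(k)\geq0$. Hence $A\geq-C$, and then $B=A-v\geq-C$.
\end{proof}
\end{lemma}

\subsection{Gradient estimate}

\begin{prop}\label{gradest}
If $g\geq C^{-1}h$, then $\brs{\del v}\leq C$.
\begin{proof}
By hypothesis $e^{-A}$ is bounded, and so is the $g$-norm of any fixed differential form. By \eqref{basic} we have $Lv=e^{-A}(p+qe^v)$, where $p=\del_t\til a/h_+$ and $q=-\del_t\til b/h_-$ are fixed smooth functions on $M$. Since $v$ is bounded, Lemma \ref{bochner} yields
\begin{align*}
L\brs{\del v}^2\leq Ce^{-A}\brs{\del v}\big(1+\brs{\del v}+\brs{\del A}\big)\leq e^{-A}\brs{\del A}^2+C\big(1+\brs{\del v}^2\big).
\end{align*}
Also $LA\geq-C$ by \eqref{basic}, so
\begin{align*}
Le^{-A}=-e^{-A}\big(LA+\brs{\del A}^2\big)\leq C-e^{-A}\brs{\del A}^2.
\end{align*}
Therefore $G=1+\brs{\del v}^2+e^{-A}$ satisfies $LG\leq CG$. The maximum principle gives $G\leq e^{CT}\max_MG(\cdot,0)$.
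\end{proof}
\end{prop}

\subsection{Metric upper bound}

\begin{prop}\label{upper}
If $g\geq C^{-1}h$, then $g\leq Ch$.
\begin{proof}
Substitute $\ga=A+\log h_+$ and $\gb=A-v+\log h_-$ into the definition of $\theta$. Since $v$ is bounded, \eqref{basic} gives
\begin{align}\label{Aupper}
LA\leq C\big(\brs{\del A}^2+\brs{\del v}^2+e^{-A}\big).
\end{align}
The first term vanishes at a spatial maximum of $A$. The other two are bounded, by Proposition \ref{gradest} and the hypothesis. The maximum principle gives $A\leq C(1+T)$, and then $B=A-v\leq C$.
\end{proof}
\end{prop}

\section{Higher regularity}\label{regularity}

We use only the linear interior Schauder estimates (\cite[Theorem 6.2]{GT}, \cite[Theorem 4.9]{Lieberman}). For a linear uniformly elliptic equation with coefficients and right side bounded in $C^\gamma$, $0<\gamma<1$, these turn a $C^0$ bound for a smooth solution into a $C^{2,\gamma}$ bound on a smaller ball. The same holds for uniformly parabolic equations on backward cylinders, with the spaces $C^{\gamma,\gamma/2}$ and $C^{2+\gamma,1+\gamma/2}$.

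\begin{prop}\label{extend}
If $C^{-1}h\leq g\leq Ch$ and $\brs{\del v}\leq C$, then the flow extends smoothly past $T$.
\begin{proof}
By \eqref{scalar2}, the identity $e^A=e^ve^B$ reads
\begin{align}\label{linear}
\frac{f_{z\bz}}{h_+}+e^v\frac{f_{w\bw}}{h_-}=e^v\frac{\til b}{h_-}-\frac{\til a}{h_+}.
\end{align}
The functions $v(\cdot,t)$ are uniformly bounded and uniformly Lipschitz with respect to $h$. So at each time \eqref{linear} is a linear uniformly elliptic equation for $f$, with uniformly Lipschitz coefficients and right side. Since $f$ is bounded, the elliptic Schauder estimate gives $\|f(t)\|_{C^{2,1/2}}\leq C$. Interpolating with $|\dot f|\leq C$, we get
\begin{align*}
\|f(t)-f(s)\|_{C^2}\leq C\|f(t)-f(s)\|_{C^0}^{1/5}\,\|f(t)-f(s)\|_{C^{2,1/2}}^{4/5}\leq C\brs{t-s}^{1/5}.
\end{align*}
Thus the spatial derivatives of $f$ of order at most $2$ are bounded in $C^{2/5,1/5}$.

Now we bootstrap. Suppose such a bound holds through order $m+1$, where $m\geq1$, and let $F$ be a spatial coordinate derivative of $f$ of order $m$. Differentiating \eqref{scalarflow} expresses $LF$ as a polynomial, with smooth coefficients, in $a^{-1}$, $b^{-1}$ and the spatial derivatives of $f$ of order at most $m+1$. The parabolic Schauder estimate gives the bound through order $m+2$ for $t\geq T/2$, and on $[0,T/2]$ it holds by smoothness.

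All spatial derivatives of $f$ are therefore bounded, and by \eqref{scalarflow} so are all space-time derivatives. Hence $g$ extends smoothly to $M\times[0,T]$, and $g(T)\geq C^{-1}h$ is a pluriclosed metric. Restarting the flow from $g(T)$ extends it past $T$.
\end{proof}
\end{prop}

\section{Proof of Theorem \ref{mainthm2}}\label{mainsec}

We first collect the estimates into the existence criterion of \cite[Theorem 7.1]{Split}.

\begin{thm}\label{criterion}
If one of the line bundles $T_\pm$ has a Hermitian metric with $\rho\leq0$, then $T=\tau^*$.
\begin{proof}
We may assume that this bundle is $T_+$. We know that $T\leq\tau^*$. If $T<\tau^*$, then Lemma \ref{lower} and Propositions \ref{gradest} and \ref{upper} verify the hypotheses of Proposition \ref{extend}. This contradicts the maximality of $T$.
\end{proof}
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
We check the hypothesis of Theorem \ref{criterion}. In cases (2)--(5) we also find $h$ with $P_h\leq0$, which implies $\tau^*=\infty$.

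Beauville \cite[Theorem C]{Beauville} proved that if the tangent bundle of a compact complex surface other than a Hopf surface is a sum of two line bundles, then the universal cover is a product $U\times V$ of simply connected Riemann surfaces, the deck group acts diagonally, and the splitting lifts to $TU\oplus TV$. This applies in all five cases.

\smallskip
\noindent\textbf{Cases (1)--(4):} These surfaces admit K\"ahler metrics. This is clear except in case (3). There the first Betti number is even by \cite[Theorem 1]{AG}, which suffices by \cite{Buchdahl,Lamari}.

If a factor of $U\times V$ is $\mathbb H$, its Poincar\'e metric descends to the corresponding bundle $T_\pm$. The curvature form is nonpositive and is pulled back from that factor. If a factor is $\mathbb C$, the deck group acts on it by affine maps. The corresponding bundle then has constant transition functions, so its real first Chern class vanishes, and the $\del\delb$-lemma gives a metric with $\rho=0$.

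In case (1) the fundamental group is infinite, so at least one factor is not $\mathbb{CP}^1$, and Theorem \ref{criterion} applies. In cases (2)--(4) neither factor is $\mathbb{CP}^1$, since a surface swept out by rational curves has Kodaira dimension $-\infty$. We thus obtain metrics $h_\pm$ as above on both bundles. Theorem \ref{criterion} applies, and $P_h=\rho(h_+)+\rho(h_-)\leq0$.

\smallskip
\noindent\textbf{Case (5):} By construction \cite{Inoue}, $S_M$ is the quotient of $\mathbb H\times\mathbb C$ by a group generated by translations preserving $y=\operatorname{Im}z$ and by a map $(z,w)\mapsto(\lambda z,\mu w)$ with $\lambda>0$ and $\lambda\brs\mu^2=1$. This cover contains entire curves but no compact curves, so one of $U,V$ is $\mathbb C$. Say it corresponds to $T_-$. By Liouville's theorem $z$ is constant on the leaves of $T_-$, so $T_-$ is spanned by $\del/\del w$. The two terms of Tricerri's metric \cite{Tricerri} then define invariant metrics $h_+=y^{-2}\brs{dz}^2$ on $T_+$ and $h_-=y\brs{dw}^2$ on $T_-$. The form $\sigma=\ii\,dz\wedge d\bz/(4y^2)$ is nonnegative and annihilates $T_-$, and
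\begin{align*}
\rho(h_+)=-2\sigma\leq0,\qquad \rho(h_-)=\sigma,\qquad P_h=-3\sigma\leq0.
\end{align*}
So again $T=\tau^*=\infty$.
\end{proof}

We close with Hopf surfaces, which are not part of Theorem \ref{mainthm2}. Existence results were obtained for standard Hopf surfaces in \cite{GJS}, and for invariant initial metrics in \cite{SU}. In the present setting the gradient estimate holds without a lower bound for the metric, and the lower bound can be recovered afterwards.

\begin{prop}\label{hopf}
Let $(M^4,g_0,J_\pm)$ be generalized K\"ahler with $[J_+,J_-]=0$ and with $T_\pm$ line bundles. If $(M,J_+)$ is a Hopf surface, then $T=\tau^*$.
\begin{proof}
Suppose $T<\tau^*$ and adopt the setup of \S\ref{setup}. Lemma \ref{fdot} and inequality \eqref{Aupper} did not use a lower bound for $g$, so both hold.

By \cite[Theorem C]{Beauville} the deck group acts on $\mathbb C^2\setminus\{0\}$ by diagonal linear maps. The tangent bundle is therefore a sum of two line bundles with constant transition functions. Such summands are unique up to isomorphism and order \cite{Atiyah}, so $T_\pm$ have local holomorphic frames $e_\pm$ with constant transition functions. The functions $\phi=\log(\brs{e_+}_g^2/\brs{e_-}_g^2)$ have a globally defined differential. They differ from $\ga-\gb$ by time-independent pluriharmonic functions, so $L\phi=0$ by Lemma \ref{logev}. Lemma \ref{bochner} and the maximum principle give $\brs{\del\phi}\leq C$. Since $\del v-\del\phi$ is a fixed form,
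\begin{align*}
\brs{\del v}^2\leq C(1+e^{-A}).
\end{align*}
By \eqref{Aupper}, $LA\leq C$ at any spatial maximum of $A$ where $A\geq0$. Hence $g\leq Ch$, and $\brs{\del v}_h^2\leq Ce^A\brs{\del v}^2\leq C$.

In our fixed charts the ratio $r=a/b$ is now uniformly Lipschitz, with $C^{-1}\leq r\leq C$. The pluriclosed condition $b_{z\bz}+(rb)_{w\bw}=0$ is thus a uniformly elliptic equation for $b>0$, in divergence form with bounded coefficients. The Harnack inequality for such equations \cite[Theorem 8.20]{GT} gives $\max_MB-\min_MB\leq C$ at each time. At a spatial maximum of $f$ we have $b\geq\til b$, so $\max_MB\geq-C$. Therefore $g\geq C^{-1}h$ and $\brs{\del v}\leq C$. Proposition \ref{extend} now contradicts the maximality of $T$.
\end{proof}
\end{prop}

\begin{thebibliography}{99}

\bibitem{AG} V. Apostolov, M. Gualtieri, \emph{Generalized K\"ahler manifolds, commuting complex structures, and split tangent bundles}, Comm. Math. Phys. 271 (2007), 561--575.

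\bibitem{AS} V. Apostolov, J. Streets, \emph{The nondegenerate generalized K\"ahler Calabi-Yau problem}, arXiv:1703.08650.

\bibitem{Atiyah} M. Atiyah, \emph{On the Krull-Schmidt theorem with application to sheaves}, Bull. Soc. Math. France 84 (1956), 307--317.

\bibitem{Beauville} A. Beauville, \emph{Complex manifolds with split tangent bundle}, in Complex analysis and algebraic geometry, de Gruyter, Berlin, 2000, 61--70.

\bibitem{Buchdahl} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999), 287--302.

\bibitem{FJ} H. Fang, J. Jordan, \emph{On canonical metrics of complex surfaces with split tangent and related geometric PDEs}, arXiv:2406.14007.

\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, \emph{Non-K\"ahler Calabi-Yau geometry and pluriclosed flow}, arXiv:2106.13716.

\bibitem{GFS} M. Garcia-Fernandez, J. Streets, \emph{Generalized Ricci flow}, University Lecture Series 76, Amer. Math. Soc., 2021; arXiv:2008.07004.

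\bibitem{GHR} S. Gates, C. Hull, M. Ro\v{c}ek, \emph{Twisted multiplets and new supersymmetric non-linear $\sigma$-models}, Nuclear Phys. B 248 (1984), 157--186.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gualtieri} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014), 297--331.

\bibitem{Inoue} M. Inoue, \emph{On surfaces of class $VII_0$}, Invent. Math. 24 (1974), 269--310.

\bibitem{Jordan} J. Jordan, \emph{The parabolic split-type Monge-Amp\`ere on split tangent bundle surfaces}, arXiv:2507.07084.

\bibitem{JS} J. Jordan, J. Streets, \emph{On a Calabi-type estimate for pluriclosed flow}, Adv. Math. 366 (2020), 107097.

\bibitem{Lamari} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999), 263--285.

\bibitem{Lieberman} G. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

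\bibitem{SesumTian} N. Sesum, G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587.

\bibitem{SongTian} J. Song, G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016), 683--695.

\bibitem{Split} J. Streets, \emph{Pluriclosed flow on generalized K\"ahler manifolds with split tangent bundle}, J. Reine Angew. Math. 739 (2018), 241--276; arXiv:1405.0727.

\bibitem{BI} J. Streets, \emph{Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized K\"ahler manifolds}, arXiv:1502.02584.

\bibitem{ND} J. Streets, \emph{Generalized K\"ahler-Ricci flow and the classification of nondegenerate generalized K\"ahler surfaces}, arXiv:1601.02981.

\bibitem{Kahler} J. Streets, \emph{Pluriclosed flow on K\"ahler manifolds}, arXiv:2611.11614.

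\bibitem{ST1} J. Streets, G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), no. 16, 3101--3133.

\bibitem{SU} J. Streets, Y. Ustinovskiy, \emph{Classification of generalized K\"ahler-Ricci solitons on complex surfaces}, arXiv:1907.03819.

\bibitem{SWang} J. Streets, X. Wang, \emph{Pluriclosed flow on Oeljeklaus-Toma manifolds}, arXiv:2512.11246.

\bibitem{SWarren} J. Streets, M. Warren, \emph{Evans-Krylov estimates for a nonconvex Monge-Amp\`ere equation}, arXiv:1410.2911.

\bibitem{Tricerri} F. Tricerri, \emph{Some examples of locally conformal K\"ahler manifolds}, Rend. Sem. Mat. Univ. Politec. Torino 40 (1982), 81--92.

\end{thebibliography}

\end{document}
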